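\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\cC{\mathcal{C}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cX{\mathcal{X}}
\def\cZ{\mathcal{Z}}
\DeclareMathOperator{\ord}{ord}

\numberwithin{equation}{section}

\begin{document}

\title[Absence of nodes in nuclear densities]{On the absence of nodes in the nuclear density of a molecule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the nuclear density of an eigenfunction of the full Coulomb Hamiltonian of a molecule cannot vanish on a hypersurface. Thus the vibrational nodes of the Born--Oppenheimer approximation are never exact, as predicted by Czub and Wolniewicz and by Hunter. With at least two electrons, the result holds for any number of nuclei, all masses and all energies. With one electron, it holds outside an explicit null set of masses. The proof rests on a rigidity property of the cusps formed at two simultaneous electron--nucleus collisions. We give applications to the exact factorisation of molecular states, to the distribution of interparticle distances, and to wave packets.
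\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the set of nuclear configurations at which the probability density of an exact molecular state vanishes.

In the approximation of Born and Oppenheimer \cite{BoOp}, a molecular state is the product of an electronic factor and a nuclear one, and the latter vanishes on hypersurfaces as soon as a vibration is excited. In 1975, Hunter \cite{Hu1} observed that an exact eigenfunction $\Psi(X,y)$ (where $X$ stands for the nuclei and $y$ for the electrons) can also be written as a product,
\begin{equation}\label{fact}
\Psi(X,y)=\chi(X)\,\phi_X(y),\qquad |\chi(X)|^2=\rho(X):=\int|\Psi(X,y)|^2\,dy ,
\end{equation}
in which $\chi$ solves a Schr\"odinger equation for the nuclei alone. Both $\phi_X$ and the potential of this equation are obtained by dividing by $\chi$, so the zeros of $\rho$ matter. Czub and Wolniewicz \cite{CzWo} and Hunter \cite{Hu2,Hu3} argued that $\chi$ has no nodes, even for excited states: each vibrational node should become a positive minimum, at which the exact potential has a high but finite spike. We refer to this prediction as Hunter's conjecture. Since then, \eqref{fact} has become a standard tool of non-adiabatic molecular physics under the name of exact factorisation \cite{AMG,Ce,GiGr}. We refer to \cite{SGA} for a recent review, and to \cite{CKOC} for computations of the spikes.

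The usual justification of the conjecture is that $\rho$ is the sum of the squared moduli of the coefficients of $\Psi$ in an electronic basis, and that these coefficients are unlikely to vanish together. This is not a proof, and the statement needs some care. As noted in \cite{GiGr}, symmetry may force zeros (see Remark \ref{sharp} for zeros of codimension two). Moreover, the nature of the interaction must play a role: if the electrons are bound to two identical nuclei by harmonic forces, the variables separate and the nodal spheres persist.

To our knowledge, the only mathematical discussion of the question is that of Jecko, Sutcliffe and Woolley \cite{JSW}, who analyse the difficulties caused by the division by $\chi$. In the arXiv version of that paper it is asserted that $\rho>0$ away from the nuclear collisions. However, this is deduced from the statement that the zeros of the real-analytic function $\Psi$ are isolated, which fails in several variables. Analyticity only shows that the zeros of $\rho$ form an analytic set of measure zero, and this allows hypersurfaces. For the related problem of the electronic density of an atom with a fixed nucleus, the positivity of the spherical average was proved for ground states in \cite{FHHS1}. The nodes at stake here, on the contrary, are those of excited states.

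Here we prove that the zero set of $\rho$ has codimension at least two (Theorem \ref{main}). For a diatomic molecule, it follows that the distribution of the internuclear distance is strictly positive on $(0,\infty)$, and that $\chi$ has no zero there if the state is rotationless. If there are at least two electrons, nothing is assumed about the masses, the energy, the electronic spectrum or the symmetry of the state. If there is only one, we have to exclude an explicit null set of masses, which is countable in the diatomic case. We do not know whether this exclusion is necessary.

The proof takes place at the collision set. If $\rho$ vanishes on a hypersurface $\Gamma$, then $\Psi$ vanishes on the cylinder over $\Gamma$. Since the nuclear masses are finite, this cylinder cuts the electron--nucleus collision sets obliquely. We place two electrons on two different nuclei, and show that the two cusps of $\Psi$ and their product cannot all vanish on an oblique hypersurface. The description of the cusps goes back to Kato \cite{Ka}, and was refined in \cite{HHS,FHHS2}. The strategy of reducing an overdetermined problem to the leading harmonic polynomial, which is then studied along complex null directions, is familiar from the theory of scattering by corners \cite{BPS}.

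Section \ref{sect2} contains an abstract rigidity result for harmonic polynomials (Theorem \ref{rigid}), which is the core of the argument. In Section \ref{sect3} we expand a solution near a double collision and obtain a polynomial to which that result applies. Molecules are treated in Section \ref{sect4}, and Section \ref{sect5} collects some applications, including a time-dependent version of the main theorem.

\section{An abstract rigidity result}\label{sect2}

Let $d\geq7$. We consider polynomials with complex coefficients in the variables
\[
x=(z,z',w)\in\C^3\times\C^3\times\C^{d-6}.
\]
The dot product is always bilinear, $\Delta$ is the Laplacian in all the variables, and we set $q:=z\cdot z$ and $q':=z'\cdot z'$. The polynomial $q$ is irreducible. We fix a linear form with \emph{real} coefficients, together with its kernel,
\begin{equation}\label{theta}
\theta(x)=\beta\cdot z+\beta'\cdot z'+\gamma\cdot w,\qquad \gamma\neq0,\qquad T:=\{\theta=0\}.
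\end{equation}
A polynomial vanishes on $T$, or on $T\cap\R^d$, if and only if it is divisible by $\theta$. For $j\geq2$, one has $\Delta(\theta^jG)\equiv j(j-1)|\nabla\theta|^2\theta^{j-2}G$ modulo $\theta^{j-1}$, and therefore
\begin{equation}\label{cauchy}
\text{a harmonic polynomial divisible by $\theta^2$ is zero.}
\end{equation}

Every polynomial can be written in a unique way as $F=\sum_{j,l\geq0}q^jF_{j,l}$, where $F_{j,l}$ is harmonic and homogeneous of degree $l$ with respect to $z$. We define positive numbers $\kappa_{j,l}$ ($j,l\geq0$) by
\begin{equation}\label{kappa}
(2j+1)(2j+2l+2)\,\kappa_{j,l}=1+2j(2j+2l+1)\,\kappa_{j-1,l},\qquad \kappa_{-1,l}:=0,
\end{equation}
and we set
\[
\cC F:=\sum_{j,l}\kappa_{j,l}\,q^jF_{j,l},\qquad L:=q\Delta+2z\cdot\nabla_z+2 .
\]
The operator $\cC$ preserves the degree in $z$ and commutes with the rotations of $z$. It also commutes with every operator acting on $(z',w)$ only. Since
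\begin{equation}\label{lapz}
\Delta_z(q^jF_{j,l})=2j(2j+2l+1)\,q^{j-1}F_{j,l},
\end{equation}
the operator $q\Delta_z+2z\cdot\nabla_z+2$ multiplies $q^jF_{j,l}$ by $(2j+1)(2j+2l+2)$. Thus \eqref{kappa} gives
\begin{equation}\label{LC}
L\,\cC F=F+q\,\cC\Delta F .
\end{equation}
For real $z\neq0$ one has $LG=|z|\Delta(|z|G)$, so that \eqref{LC} can also be written as
\begin{equation}\label{cusp}
\Delta\big(|z|\,\cC F\big)=\frac F{|z|}+|z|\,\cC\Delta F .
\end{equation}
Hence $|z|\,\cC P$ is the cusp produced by a Coulomb potential acting on a harmonic polynomial $P$. We define $\cC'$ and $L'$ in the same way, with $z'$ in place of $z$.

\begin{theorem}\label{rigid}
Let $P$ be a harmonic polynomial. Then $P=0$ in each of the following cases:
\begin{itemize}
\item[(i)] $\beta\neq0$, $\beta'\neq0$, and the four polynomials $P$, $\cC P$, $\cC'P$, $\cC\cC'P$ vanish on $T$;
\item[(ii)] $\beta'=0$, the number $|\beta|/|\gamma|$ is transcendental, and the two polynomials $P$, $\cC P$ vanish on $T$.
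\end{itemize}
\end{theorem}

\begin{proof}[Proof of {\rm (i)}]
For a linear form $\lambda$ on $\C^d$, we set $D_\lambda:=\nabla\lambda\cdot\nabla$. We begin with a uniqueness property, which comes from the classical transport equation along a characteristic hyperplane.

\begin{lemma}\label{transport}
Let $\lambda$ be a linear form such that $\nabla\lambda\cdot\nabla\lambda=0$ and $\nabla\lambda\cdot\nabla\theta\neq0$. Let $g$ be a polynomial not divisible by $\lambda$, and let $D$ be a constant vector field (possibly zero) with $D\lambda=0$. If a polynomial $G$ vanishes on $T$ and satisfies
\[
g\,(\lambda\Delta+D_\lambda)G+\lambda\,DG=0,
\]
then $G=0$.
\end{lemma}

\begin{proof}
Otherwise, write $G=\lambda^jG_1$ with $G_1$ not divisible by $\lambda$. Since $D_\lambda\lambda=0\neq D_\lambda\theta$, the forms $\lambda$ and $\theta$ are independent, so $G_1$ vanishes on $T$. We have
\[
(\lambda\Delta+D_\lambda)G=\lambda^j\big((2j+1)D_\lambda G_1+\lambda\Delta G_1\big),\qquad DG=\lambda^jDG_1 .
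\]
The equation then shows that $\lambda$ divides $gD_\lambda G_1$, and hence $D_\lambda G_1$. Thus $G_1$ is constant on the lines of direction $\nabla\lambda$ contained in $\{\lambda=0\}$. These lines fill $\{\lambda=0\}$ and each of them meets $T$. So $G_1$ vanishes on $\{\lambda=0\}$, which is a contradiction.
\end{proof}

Now assume that $P\neq0$, and set $Q:=\cC'P$. By the analogue of \eqref{LC} for $z'$, we have $L'Q=P$.

\smallskip
\emph{Step 1: localisation on the complex cone $q'=0$.}
The null vectors span $\C^3$, so there is $\zeta\in\C^3$ with $\zeta\cdot\zeta=0$ and $\beta'\cdot\zeta\neq0$. Since $\gamma\neq0$, there is $\omega\in\C^{d-6}$ such that $(0,\zeta,\omega)\in T$. We move the origin to this point and keep the names of the variables. The expressions of $\theta$, $q$, $\Delta$, $\cC$ and $L$ do not change, while $L'$ becomes
\[
\cM+\big((z'\cdot z')\Delta+2z'\cdot\nabla_{z'}+2\big),\qquad\text{with}\quad \cM:=\sigma\Delta+D_\sigma,\quad \sigma:=2\zeta\cdot z' .
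\]
The operator $\cM$ lowers the degree by one, and the operator in brackets preserves it. Moreover, $\nabla\sigma\cdot\nabla\sigma=0$ and $\nabla\sigma\cdot\nabla\theta\neq0$.

Denote by $P_n$, $Q_n$ the homogeneous components of $P$, $Q$ in the new variables (they are zero for $n<0$), and take the smallest $n$ such that $(P_n,Q_{n+1})\neq(0,0)$. Then $Q_n=0$, and therefore $\cM Q_{n+1}=P_n$. The homogeneous components of a polynomial vanishing on $T$ also vanish on $T$. In particular, Lemma \ref{transport} shows that $P_n\neq0$. Replacing $(P,Q)$ by $(P_n,Q_{n+1})$, we obtain two polynomials such that
\begin{equation}\label{model}
P\neq0,\qquad\Delta P=0,\qquad \cM Q=P,\qquad P,\ Q,\ \cC P,\ \cC Q\ \text{ vanish on }T .
\end{equation}
Only these properties will be used. We introduce
\begin{equation}\label{defh}
h:=D_\sigma Q-P=-\sigma\Delta Q .
\end{equation}
Since $D_\sigma$ commutes with $\cM$, and $\cM P=D_\sigma P$, we have
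\begin{equation}\label{Mh}
\cM h=0 .
\end{equation}
The contradiction will come from comparing the orders of vanishing of $h$ and $\cC h$ at the points of the non-empty set
\[
Y:=\{x\in\C^d\,;\ q=\sigma=\theta=0,\ \beta\cdot z\neq0\}.
\]
The order of vanishing at a point $e$ is denoted by $\ord_e$, with $\ord_e0=\infty$.

\smallskip
\emph{Step 2: for every $e\in Y$, one has $\ord_eh<\ord_e\cC h$.}
We use Taylor expansions at $e$, and denote by $z_e$ the $z$-component of $e$. Both $\theta$ and $\sigma$ are linear in $x-e$, while $q=\lambda+(z-z_e)\cdot(z-z_e)$, with $\lambda:=2z_e\cdot(z-z_e)$. By the definition of $Y$,
\[
\nabla\lambda\cdot\nabla\lambda=0,\qquad \nabla\lambda\cdot\nabla\theta\neq0,\qquad D_\lambda\sigma=0,
\]
and $\lambda$ is not divisible by $\sigma$. The leading parts at $e$ of the three operators $\cM$, $L$ and $\sigma L+qD_\sigma$ are, respectively,
\[
\sigma\Delta+D_\sigma,\qquad \lambda\Delta+D_\lambda,\qquad \lambda(\sigma\Delta+D_\sigma)+\sigma D_\lambda .
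\]
They shift the degree in $x-e$ by $-1$, $-1$ and $0$, and by Lemma \ref{transport} they are injective on the polynomials that vanish on $T$. If $G$ vanishes on $T$, so does its leading Taylor term at $e$, and consequently
\begin{equation}\label{orders}
\ord_e\cM G=\ord_eLG=\ord_eG-1,\qquad \ord_e(\sigma L+qD_\sigma)G=\ord_eG .
\end{equation}

Let $p:=\ord_eP$. Since $\cM Q=P$ and $L\,\cC P=P$, we deduce from \eqref{model} and \eqref{orders} that
\[
\ord_eQ=\ord_e\cC P=p+1 .
\]
Next, $\cC$ commutes with $\sigma$ and $D_\sigma$, so that \eqref{LC} gives
\[
(\sigma L+qD_\sigma)\,\cC Q=\sigma Q+q\,\cC(\sigma\Delta Q+D_\sigma Q)=\sigma Q+q\,\cC P .
\]
The right-hand side has order at least $p+2$. Since $\cC Q$ vanishes on $T$, \eqref{orders} yields $\ord_e\cC Q\geq p+2$. Hence $\cC h=D_\sigma\cC Q-\cC P$ has order at least $p+1$.

It remains to see that $\ord_eh\leq p$. If this were false, then by \eqref{defh} the leading terms $P_*$ and $Q_*$ of $P$ and $Q$ at $e$ would satisfy $D_\sigma Q_*=P_*$ and $\Delta Q_*=0$. Both $Q_*$ and $D_\sigma Q_*$ would vanish on $T$, and since $D_\sigma\theta\neq0$, the polynomial $Q_*$ would be divisible by $\theta^2$. This contradicts \eqref{cauchy}. Step 2 is proved, and it shows in particular that $h\neq0$.

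\smallskip
\emph{Step 3: for some $e\in Y$, one has $\ord_e\cC h\leq\ord_eh$.}
Complete $\sigma$ to a system of linear coordinates $(\sigma,v)$ on the space of the variables $(z',w)$. Since $D_\sigma\sigma=0$, the field $D_\sigma$ acts on $v$ only, and
\[
\Delta=\Delta_z+2D_\sigma\partial_\sigma+A,\qquad \cM=(2\sigma\partial_\sigma+1)D_\sigma+\sigma(\Delta_z+A),
\]
where $A$ is a differential operator in $v$ with constant coefficients. We have unique expansions
\[
h=\sum_{i,j\geq0}q^i\sigma^j\,h_{i,j}(z,v),\qquad \cC h=\sum_{i,j\geq0}q^i\sigma^j\,\tilde h_{i,j}(z,v),
\]
with coefficients that are harmonic in $z$. The polynomial $\tilde h_{i,j}$ is obtained from $h_{i,j}$ by multiplying its component of degree $l$ in $z$ by $\kappa_{i,l}>0$. In particular, $\tilde h_{i,j}=0$ if and only if $h_{i,j}=0$.

Let $k$ be the minimum of $i+j$ over the non-zero coefficients. Among the non-zero coefficients with $i+j=k$, let $h_{a,b}$ be the one with the smallest second index. Then $h_{a,b-1}=h_{a+1,b-1}=0$, where coefficients with a negative index are zero by convention. In view of \eqref{lapz}, the coefficient of $q^a\sigma^b$ in $\cM h$ reduces to $(2b+1)D_\sigma h_{a,b}$. By \eqref{Mh} we get $D_\sigma h_{a,b}=0$, and thus
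\[
D_\sigma\tilde h_{a,b}=0 .
\]

Being non-zero and harmonic in $z$, the polynomial $\tilde h_{a,b}$ is not divisible by $q$. Since $q$ is irreducible, there is a point where $q=\sigma=0$ and $(\beta\cdot z)\,\tilde h_{a,b}\neq0$. These conditions are preserved when the point is moved along $D_\sigma$, which is transversal to $T$. We obtain in this way a point $e\in Y$ with $\tilde h_{a,b}(e)\neq0$.

At this point, both $h$ and $\cC h$ have order at least $k$. With $\lambda$ as in Step 2, the Taylor term of degree $k$ of $\cC h$ is $\sum_{i+j=k}\tilde h_{i,j}(e)\lambda^i\sigma^j$. It is not zero, because $\lambda$ and $\sigma$ are independent. Hence $\ord_e\cC h=k\leq\ord_eh$, which contradicts Step 2.
\end{proof}

\begin{proof}[Proof of {\rm (ii)}]
After rotations of $z$ and of $w$, we have $T=\{w_1=-\tau z_1\}$ with $\tau=|\beta|/|\gamma|$. In the basis of monomials, the matrices of $\Delta$ and $\cC$ are rational. Thus, for polynomials of a given maximal degree, the assumptions on $P$ form a homogeneous linear system with coefficients in $\Q[\tau]$. Suppose that it has a non-zero solution. Then it has one of the form
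\[
P=P^0+\tau P^1+\dots+\tau^JP^J,\qquad P^0\neq0,
\]
where the $P^j$ have rational coefficients. Since $\tau$ is transcendental, we may identify the powers of $\tau$ in the equations.

Denote by a bar the restriction to $w_1=0$, which commutes with $\cC$, and set $f:=\overline{\partial_{w_1}P^0}$. At order $0$ we find $\Delta P^0=0$ and $\overline{P^0}=0$, so that $f\neq0$ by \eqref{cauchy} (applied to the form $w_1$). At order $1$ we find $\overline{P^1}=z_1f$ and $\cC\overline{P^1}=z_1\cC f$, and therefore
\begin{equation}\label{comm}
\cC(z_1f)=z_1\,\cC f .
\end{equation}
Passing to a non-zero component, we may assume in \eqref{comm} that $f$ is homogeneous in $z$. Then $f\equiv q^jF$ modulo $q^{j+1}$, for some $j$ and some $F\neq0$ harmonic and homogeneous of degree $l$ in $z$. Modulo $q$, the polynomial $z_1F$ is harmonic and homogeneous of degree $l+1$ in $z$. Since $\cC$ preserves divisibility by $q^{j+1}$, it follows from \eqref{comm} that $q$ divides $(\kappa_{j,l+1}-\kappa_{j,l})z_1F$. Hence $\kappa_{j,l+1}=\kappa_{j,l}$.

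On the other hand, the numbers $g_{j,l}:=(2j+2l+2)\kappa_{j,l}$ satisfy
\[
g_{0,l}=1,\qquad (2j+1)\,g_{j,l}=1+2j\Big(1+\frac1{2j+2l}\Big)g_{j-1,l}\quad(j\geq1).
\]
By induction on $j$, they are positive and non-increasing in $l$. Thus $\kappa_{j,l}$ is strictly decreasing in $l$, which is a contradiction.
\end{proof}

\begin{remark}
Obliqueness is essential. If $\beta=\beta'=0$, then $\cC$ and $\cC'$ commute with multiplication by $\theta$, and every harmonic polynomial that is odd with respect to $T$ satisfies the four vanishing conditions. In Section \ref{sect4}, this situation corresponds to infinite nuclear masses.
\end{remark}

\section{Behaviour near a double collision}\label{sect3}

From now on the variables $x=(z,z',w)\in\R^d$ are real. We set $r:=|z|$ and $r':=|z'|$, and denote by $B_R$ the ball of radius $R$ centred at $0$. We consider the equation
\begin{equation}\label{loc}
\Delta u=(U+W)u\quad\text{in }B_R,\qquad U:=\frac cr+\frac{c'}{r'},
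\end{equation}
where $c,c'$ are real constants and $W$ is smooth and bounded, possibly complex-valued.

\begin{proposition}\label{blowup}
Let $u\in H^2(B_R)$ be a non-zero solution of \eqref{loc}. Assume that its trace vanishes on a smooth hypersurface $S$ through $0$, whose tangent hyperplane at $0$ is given by \eqref{theta}. Then there is a harmonic polynomial $P\neq0$ such that
\[
P,\qquad c\,\cC P,\qquad c'\cC'P,\qquad cc'\,\cC\cC'P
\]
vanish on $T$.
\end{proposition}

\begin{proof}
For $k=0,1,2$ and $a\in\R$, we write $f=\cO_k(a)$ if
\[
\|f(\varepsilon\,\cdot)\|_{H^k(B_1)}=\cO(\varepsilon^a)\qquad(\varepsilon\to0_+).
\]
By Hardy's inequality in the variables $z$ and $z'$,
\begin{equation}\label{hardy}
f=\cO_1(a)\quad\Longrightarrow\quad Uf=\cO_0(a-1).
\end{equation}
We need the following $L^2$ form of a lemma of Bers \cite{Be}.

\begin{lemma}\label{bers}
Let $a>0$ be non-integer, and let $f$ be of class $H^2$ near $0$, with $\Delta f=\cO_0(a-2)$. Then there is a harmonic polynomial $p$ of degree less than $a$ such that $f-p=\cO_2(a)$.
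\end{lemma}

\begin{proof}
We may assume that $f\in H^2(B_1)$. Let $m$ be the integer part of $a$. For $j\geq0$, let $g_j$ be the restriction of $\Delta f$ to $\{2^{-j-1}<|x|<2^{-j}\}$, and let $f_j$ be its Newtonian potential, normalised by $\Delta f_j=g_j$. The Taylor polynomial $p_j$ of order $m$ of $f_j$ at $0$ is harmonic.

The functions $2^{ja}f_j(2^{-j}\,\cdot)$ are the Newtonian potentials of a bounded family of $L^2(B_1\setminus B_{1/2})$. Hence they are harmonic in $B_{1/2}$, bounded in $L^2(B_2)$, and uniformly bounded outside $B_2$. It follows that, for $0<\varepsilon\leq1$,
\[
\|(f_j-p_j)(\varepsilon\,\cdot)\|_{L^2(B_1)}\leq C\,2^{-ja}\min\big\{(2^j\varepsilon)^{m+1},(2^j\varepsilon)^m\big\}.
\]
Since $m<a<m+1$, the series $\sum_j(f_j-p_j)$ converges in $L^2(B_1)$ and its sum is $\cO_0(a)$. This sum differs from $f$ by a harmonic function, whose Taylor expansion provides $p$ with $f-p=\cO_0(a)$. The interior elliptic estimate then gives $f-p=\cO_2(a)$.
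\end{proof}

\emph{Step 1: the leading term.}
Set $F:=(cr+c'r')/2$, so that $\Delta F=U$ and $\nabla F$ is bounded. The function $\varphi:=e^{-F}u$ belongs to $H^2(B_R)$ and solves
\[
\Delta\varphi=-2\nabla F\cdot\nabla\varphi+(W-|\nabla F|^2)\varphi,
\]
an equation with bounded coefficients. By elliptic $L^p$ regularity, $\varphi$ is of class $C^1$, and thus $u=\cO_1(0)$. We also use the strong unique continuation theorem \cite[Theorem 17.2.6]{Ho}: a function of class $H^2$ that satisfies $|\Delta\varphi|\leq C(|\varphi|+|\nabla\varphi|)$ in a ball, and vanishes to infinite order in the $L^2$ sense at its centre, is zero. It shows that there is a largest integer $n\geq0$ such that $u=\cO_1(n)$.

By \eqref{hardy} and Lemma \ref{bers}, we have
\begin{equation}\label{lead}
u=P+\cO_2(n+\tfrac12),
\end{equation}
where $P$ is harmonic of degree at most $n$. Since $u=\cO_1(n)$, it is homogeneous of degree $n$. If $P$ were zero, we would have $\Delta u=\cO_0(n-\frac12)$. By the lemma, $u$ would then be a homogeneous polynomial of degree $n+1$ up to $\cO_2(n+\frac32)$, against the definition of $n$. So $P\neq0$.

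\smallskip
\emph{Step 2: two further terms.}
For any harmonic polynomial $G$, formula \eqref{cusp} and its analogue for $z'$ give
\begin{equation}\label{cusp2}
\Delta\big(cr\,\cC G+c'r'\cC'G\big)=UG,\qquad \Delta\big(rr'\cC\cC'G\big)=\frac{r'}r\,\cC'G+\frac r{r'}\,\cC G .
\end{equation}
The functions in brackets are locally of class $H^2$, so these identities hold in the sense of distributions. Consequently,
\[
\Delta\big(u-P-cr\,\cC P-c'r'\cC'P\big)=U(u-P)+Wu=\cO_0(n-\tfrac12).
\]
By Lemma \ref{bers} and \eqref{lead}, there is a harmonic polynomial $P_1$, homogeneous of degree $n+1$, such that
\[
u=P+u_1+\cO_2(n+\tfrac32),\qquad u_1:=P_1+cr\,\cC P+c'r'\cC'P .
\]
Using the equation again, we get
\[
\Delta(u-P-u_1)=G_0+UP_1+cc'\Big(\frac{r'}r\,\cC'P+\frac r{r'}\,\cC P\Big)+\cO_0(n+\tfrac12),
\]
where $G_0:=W(0)P+c^2\cC P+c'^2\cC'P$. The polynomial $G_0$ is the Laplacian of a homogeneous polynomial of degree $n+2$. Thus, by \eqref{cusp2} and Lemma \ref{bers}, there is a homogeneous polynomial $P_2$ of degree $n+2$ such that
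\begin{equation}\label{expansion}
u=A_0+rA_1+r'A_2+rr'A_3+\cO_2(n+\tfrac52),
\end{equation}
with
\begin{align*}
A_0&:=P+P_1+P_2, & A_1&:=c\,\cC(P+P_1),\\
A_2&:=c'\cC'(P+P_1), & A_3&:=cc'\,\cC\cC'P .
\end{align*}

\emph{Step 3: restriction to $S$.}
After a rotation of $w$, we may assume that $\gamma$ points along the $w_1$-axis. Near $0$, the hypersurface $S$ is then a graph $w_1=\psi(\hat x)$, where $\hat x$ denotes the remaining variables, among which are $z$ and $z'$. Let $\hat A_0,\hat A_1,\hat A_2,\hat A_3$ be the Taylor polynomials in $\hat x$ of the restrictions of $A_0,A_1,A_2,A_3$ to $S$, of respective orders $n+2$, $n+1$, $n+1$, $n$. We set
\[
\hat u:=\hat A_0+r\hat A_1+r'\hat A_2+rr'\hat A_3 .
\]
On $S$, the function $\hat u$ differs from the explicit part of \eqref{expansion} by $\cO(|\hat x|^{n+3})$.

Fix $\delta>0$ small. The trace inequality from $H^1(B_1)$ to the graphs $\{w_1=\psi(\varepsilon\hat x)/\varepsilon,\ |\hat x|<\delta\}$ holds uniformly for small $\varepsilon$. Since $u=0$ on $S$, we deduce from \eqref{expansion} that
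\[
\|\hat u(\varepsilon\,\cdot)\|_{L^2(|\hat x|<\delta)}=\cO(\varepsilon^{n+5/2}).
\]
But $\hat u$ is a finite sum of positively homogeneous functions of degrees at most $n+2$, so $\hat u=0$.

Now $r$ is not a rational function of $z$. Fixing the other variables, we obtain $\hat A_0+r'\hat A_2=\hat A_1+r'\hat A_3=0$, and the same argument in $z'$ shows that all the $\hat A_i$ vanish. Their components of degree $n$ are the restrictions to $T$ of $P$, $c\,\cC P$, $c'\cC'P$ and $cc'\,\cC\cC'P$.
\end{proof}

\begin{remark}
An expansion of the form $P+u_1$ at Coulomb collisions was obtained in \cite{HHS}. Near a single two-particle collision, it is proved in \cite{FHHS2} that Coulomb wave functions have the form $A_0+rA_1$ with $A_0$ and $A_1$ analytic. What we need in addition is the mixed term $rr'A_3$, which supplies the fourth condition of Theorem \ref{rigid} (i).
\end{remark}

\section{Nuclear densities of molecules}\label{sect4}

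\subsection{The model}

We consider $K\geq2$ nuclei with positions $X=(X_1,\dots,X_K)\in\R^{3K}$, and $N\geq1$ electrons with positions $y=(y_1,\dots,y_N)\in\R^{3N}$. In units where $\hbar^2=2$, the Hamiltonian is
\[
H=-\sum_{k=1}^K\frac1{M_k}\Delta_{X_k}-\sum_{j=1}^N\frac1{m_j}\Delta_{y_j}+V,
\]
\[
V=\sum_{k,j}\frac{\alpha_{kj}}{|y_j-X_k|}+\sum_{i<j}\frac{\alpha'_{ij}}{|y_i-y_j|}+\sum_{k<l}\frac{\alpha''_{kl}}{|X_k-X_l|}.
\]
The masses $M_k$ and $m_j$ are positive and finite, the coupling constants are real, and $\alpha_{kj}\neq0$ for all $k,j$. In an actual molecule the $m_j$ are equal, but we do not need this.

To remove the centre of mass, we set
\[
\cX:=\Big\{X\in\R^{3K}\,;\ \sum_kM_kX_k=0\Big\},\qquad\Omega:=\{X\in\cX\,;\ X_k\neq X_l\text{ for }k\neq l\}.
\]
We identify a function on $\cX\times\R^{3N}$ with its unique extension to $\R^{3K+3N}$ that is invariant under simultaneous translations of all the particles. The operator $H$ acts on such functions. By Kato's theorem, it is then self-adjoint and bounded below in $L^2(\cX\times\R^{3N})$, with domain $H^2$ and form domain $H^1$.

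Let $E\in\C$, and let $\Psi$ satisfy
\begin{equation}\label{eigen}
H\Psi=E\Psi,\qquad\Psi\in H^2_{\rm loc}(\cX\times\R^{3N}),\qquad\Psi\neq0 .
\end{equation}
No condition is imposed at infinity, so that \eqref{eigen} covers bound states (embedded or not), stationary scattering states and resonant states. The function $\Psi$ is continuous \cite{Ka}, and it is real-analytic outside the collision set by elliptic regularity. We define the nuclear density $\rho:\cX\to[0,\infty]$ by \eqref{fact}, and we study the set
\[
\cZ:=\{X\in\Omega\,;\ \rho(X)=0\}=\{X\in\Omega\,;\ \Psi(X,y)=0\text{ for all }y\}.
\]
Note that $\cX\setminus\Omega$ is a finite union of subspaces of codimension $3$.

\subsection{Assumption and main result}

When $N=1$, we set $\mu_k:=M_k/m_1$. We say that \emph{condition} (A) holds in any of the following cases:
\begin{itemize}
\item[(A1)] $N\geq2$;
\item[(A2)] $N=1$, $K=2$, and at least one of $\mu_1,\mu_2$ is transcendental;
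\item[(A3)] $N=1$, and there are no algebraic numbers $a_1,\dots,a_K\geq0$ such that $\sum_ka_k(1+\mu_k)=1$.
\end{itemize}
Thus (A) restricts only one-electron molecules. For these, the excluded values of $(\mu_1,\dots,\mu_K)$ lie in a countable union of hyperplanes, and they form a countable set if $K=2$. They depend neither on the charges nor on the state.

\begin{theorem}\label{main}
Assume {\rm (A)}, and let $\Psi$ satisfy \eqref{eigen}. Then $\rho$ does not vanish identically on any piece of smooth hypersurface of $\cX$. The set $\cZ$ is a real-analytic subset of $\Omega$ of codimension at least two.
\end{theorem}

In view of Section \ref{sect5}, we prove the first assertion with one additional free variable $s\in\R$.

\begin{proposition}\label{cylinder}
Assume {\rm (A)}, and let $\Gamma$ be a non-empty smooth hypersurface of $\cX$, not necessarily closed. Let $\Phi\in H^2_{\rm loc}(\R\times\cX\times\R^{3N})$ solve $(-\partial_s^2+H-E)\Phi=0$. If the trace of $\Phi$ on $\R\times\Gamma\times\R^{3N}$ vanishes, then $\Phi=0$.
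\end{proposition}

\begin{proof}
We regard $\Phi$ as a translation-invariant function of the Euclidean variables $\big(s,(\sqrt{M_k}X_k)_k,(\sqrt{m_j}y_j)_j\big)\in\R^d$, with $d=3K+3N+1$. The equation becomes $\Delta\Phi=(V-E)\Phi$. The complement of the collision set is connected, and $\Phi$ is analytic there. It is therefore enough to prove that $\Phi$ vanishes in some ball.

Choose $X^0\in\Gamma\cap\Omega$. Let $f$ be a defining function of $\Gamma$ near $X^0$, extended by translation invariance, and set $\nu_k:=\nabla_{X_k}f(X^0)$. The $\nu_k$ are not all zero, and translation invariance gives $\sum_k\nu_k=0$. Hence \emph{at least two} of them are non-zero. The trace of $\Phi$ vanishes on $S:=\{f(X)=0\}\subset\R^d$. At any point where $X=X^0$, the tangent hyperplane of $S$ is the kernel of
\[
\theta=\sum_k\nu_k\cdot(X_k-X_k^0),\qquad\text{and}\qquad|\nabla\theta|^2=\sum_k\frac{|\nu_k|^2}{M_k}.
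\]

Given a nucleus $k$ and an electron $j$, we set
\[
z_{kj}:=\sqrt{\frac{M_km_j}{M_k+m_j}}\;(y_j-X_k),\qquad w_{kj}:=\frac{M_k(X_k-X_k^0)+m_j(y_j-X_k^0)}{\sqrt{M_k+m_j}} .
\]
These are orthonormal coordinates for the pair, centred at $X_k=y_j=X_k^0$, and
\begin{equation}\label{oblique}
\nu_k\cdot(X_k-X_k^0)=-\sqrt{\frac{m_j}{M_k(M_k+m_j)}}\;\nu_k\cdot z_{kj}+\frac{\nu_k\cdot w_{kj}}{\sqrt{M_k+m_j}} .
\end{equation}

\emph{Case $N\geq2$.} We relabel the nuclei so that $\nu_1\neq0$ and $\nu_2\neq0$. We take as origin a point where $s=0$, $X=X^0$, $y_1=X_1^0$, $y_2=X_2^0$, and where no other collision occurs. We set $z:=z_{11}$ and $z':=z_{22}$, and let $w$ consist of $w_{11}$, $w_{22}$ and the remaining variables. In a small ball, $\Phi$ solves an equation of the form \eqref{loc} with $cc'\neq0$. By \eqref{oblique}, the three vectors $\beta,\beta',\gamma$ of \eqref{theta} are non-zero. If $\Phi$ did not vanish in this ball, Proposition \ref{blowup} would contradict Theorem \ref{rigid} (i).

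\emph{Case $N=1$.} We set
\[
a_k:=\frac{|\nu_k|^2}{M_k(1+\mu_k)|\nabla\theta|^2}\in[0,1),\qquad\text{so that}\qquad\sum_ka_k(1+\mu_k)=1 .
\]
We claim that some $a_k$ is transcendental. Under (A3) this is clear. Under (A2) we have $\nu_2=-\nu_1$, so $a_1,a_2>0$, and the number $b:=\mu_2/(\mu_1+\mu_2)$ satisfies
\[
\mu_1=\frac b{a_1}-1,\qquad\mu_2=\frac{1-b}{a_2}-1,\qquad b\Big(\frac b{a_1}-1\Big)=(1-b)\Big(\frac{1-b}{a_2}-1\Big).
\]
The last identity is a polynomial equation for $b$. It is non-trivial, because $a_2<1$ implies that $0$ is not a root. If $a_1$ and $a_2$ were algebraic, so would be $b$, $\mu_1$ and $\mu_2$. The claim follows.

Fix such an index $k$, and take as origin the point $s=0$, $X=X^0$, $y_1=X_k^0$. We set $z:=z_{k1}$. Since $d\geq7$, we can complete $z$ to orthonormal coordinates $(z,z',w)$ in which $\theta$ does not depend on $z'$. By \eqref{oblique}, $|\beta|^2=a_k|\nabla\theta|^2$. Hence $\gamma\neq0$, and $|\beta|^2/|\gamma|^2=a_k/(1-a_k)$ is transcendental. In a small ball, $\Phi$ solves \eqref{loc} with $c\neq0$ and $c'=0$. We conclude by Proposition \ref{blowup} and Theorem \ref{rigid} (ii).
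\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion is Proposition \ref{cylinder}, applied to $\Phi(s,X,y):=\Psi(X,y)$.

Let $X^0\in\Omega$. Choose a neighbourhood $\Omega_0\subset\Omega$ of $X^0$ and a closed ball $B\subset\R^{3N}$ such that $\Omega_0\times B$ contains no collision. For $X\in\Omega_0$, the function $\Psi(X,\cdot)$ is analytic on a connected dense open set containing $B$. Therefore $\cZ\cap\Omega_0$ is the zero set of the real-analytic function $X\mapsto\int_B|\Psi(X,y)|^2dy$. Thus $\cZ$ is a real-analytic set, and as such it is a locally finite union of analytic submanifolds (see, e.g., \cite{BiMi}). By the first assertion, none of them has codimension $0$ or $1$.
\end{proof}

\begin{remark}
Spin and statistics play no role. The zero set of a spin-summed density is contained in that of the density of any non-zero component, to which the theorem applies.
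\end{remark}

\begin{remark}\label{sharp}
Zeros of codimension two can be imposed by symmetry. Let $K=2$ and $N=1$, and let $(\Psi_1,\Psi_2,\Psi_3)$ be solutions of \eqref{eigen} that transform as an axial vector under $O(3)$, that is, states of angular momentum $1$ and even parity. The reflection in the plane spanned by $X_1-X_2$ and $y_1$ fixes the configuration, so this vector is normal to that plane. Hence the nuclear density of $\Psi_3$ vanishes whenever $X_1-X_2$ lies on the third axis.
\end{remark}

\section{Applications}\label{sect5}

Throughout this section, condition (A) is assumed.

\subsection{Exact factorisation}

Let $\Psi$ be a square-integrable eigenfunction of $H$. A closed set which is a locally finite union of submanifolds of codimension at least two does not disconnect $\Omega$. We thus obtain Hunter's conjecture in the following form.

\begin{corollary}
The set $\Omega\setminus\cZ$ is open, connected and dense in $\cX$. In particular, the only continuous real functions $\chi$ that can satisfy $\chi^2=\rho$ are $\pm\sqrt\rho$: the nuclear factor in \eqref{fact} never changes sign, however highly excited the state may be.
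\end{corollary}

\subsection{Interparticle distances}

For $k\neq l$ and $R>0$, the set
\[
\Gamma_R:=\{X\in\cX\,;\ |X_k-X_l|=R\}
\]
is a smooth hypersurface. By Theorem \ref{main}, $\rho>0$ almost everywhere on it. Up to a constant factor, the integral of $\rho$ over $\Gamma_R$ is the probability density of the distance $|X_k-X_l|$ at $R$.

\begin{corollary}\label{distance}
In every bound state, the probability density of the distance between two given nuclei is strictly positive at every $R>0$. If $K=2$ and $\Psi$ is invariant under rotations, then $\rho(X)>0$ whenever $X_1\neq X_2$.
\end{corollary}

The second assertion holds because $\rho$ is then constant on each $\Gamma_R$. For the rotationless states of $\mathrm{H}_2$, for instance, none of the vibrational nodes is exact, and the division by $\chi$ in \eqref{fact} is legitimate at every positive internuclear distance.

\begin{remark}
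Consider any Coulomb system of at least four charged particles with finite masses. We may call any two of them nuclei and the others electrons, and then (A1) holds. Hence Corollary \ref{distance} applies to the distance between \emph{any} two particles of the system.
\end{remark}

\subsection{Wave packets}

The nuclear density of a non-stationary state can of course vanish on a hypersurface at a given time. We show that such a node cannot stay in place.

\begin{theorem}
Let $\Gamma$ be a non-empty smooth hypersurface of $\cX$, and let $\Psi_0\in H^1(\cX\times\R^{3N})$ be non-zero. Then the trace of $e^{-itH}\Psi_0$ on $\Gamma\times\R^{3N}$ is non-zero for almost every $t\in\R$.
\end{theorem}

\begin{proof}
After shrinking $\Gamma$, the trace is a bounded operator $\mathcal R$ from $H^1$ to $L^2(\Gamma\times\R^{3N})$. Choose $E\in\R$ such that $H_+:=H-E\geq1$. Since $H^1$ is the form domain of $H_+$, the function $t\mapsto\mathcal Re^{-itH_+}\Psi_0$ is bounded and continuous in the closed lower half-plane, and holomorphic in its interior.

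Suppose that it vanishes on a subset of $\R$ of positive measure. By the boundary uniqueness theorem for bounded holomorphic functions, it vanishes identically. Fourier inversion then gives $\mathcal RF(H_+)\Psi_0=0$ for all $F\in C_0^\infty(\R)$. Choose $F$ such that $F(H_+)\Psi_0\neq0$, and set
\[
\Phi(s):=\cosh\big(s\sqrt{H_+}\big)F(H_+)\Psi_0 .
\]
This is a smooth function of $s$ with values in $H^2$, and it solves $(-\partial_s^2+H-E)\Phi=0$. For each $s$, the function $\xi\mapsto\cosh(s\sqrt\xi)F(\xi)$ belongs to $C_0^\infty(\R)$, so that $\mathcal R\Phi(s)=0$. Proposition \ref{cylinder} gives $\Phi=0$, whereas $\Phi(0)\neq0$.
\end{proof}

\end{document}
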